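\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Representations of quadratic lattices over arbitrary valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oo}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\sbq}{\subseteq}
\newcommand{\spq}{\supseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

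\begin{document}
\maketitle

\section*{Introduction}

The arithmetic of integral quadratic forms rests on its local part. A basic
local question is the representation problem: given quadratic lattices $M,N$
over a valuation ring, decide whether $M$ represents $N$. The answer depends
strongly on the behaviour of the ring at $2$. The following cases have been
settled.

1. Non-dyadic local fields, by O'Meara [OM1]. Hu, Liu and Xu [HLX, \S2] observe
that his criterion holds over any complete discrete valuation ring in which $2$
is a unit.

2. Unramified extensions of $\mathbb Q_2$, also in [OM1].

3. Finite extensions of $\mathbb Q_2$, by Riehm [R1] for modular $M$ and by
Beli [B2, Theorem 2.1] in general. Beli's theorem, announced in [B1], is stated
in terms of bases of norm generators. It is one of the ingredients of He's proof
of the arithmetic Springer theorem [H].

Over local fields of characteristic $2$, lattices were classified by Sah [S] and
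representations were studied by Riehm [R2]. Zemel [Z] treats Jordan splittings
and isometries over valuation rings of arbitrary rank. For recent work on
hermitian lattices see [HL]. When the residue characteristic is $2$, we know of
no criterion in the literature for arbitrary pairs $M,N$ outside the range of
Beli's theorem. Its proof uses orthogonal bases, the Hilbert symbol and
induction on volumes. It is therefore tied to characteristic $0$, to finite
residue fields and to discrete valuations.

In this paper all these hypotheses are removed. Theorem 2.1 decides the
representation problem over \emph{every} valuation ring. The value group, the
residue field and the characteristic are arbitrary, the ring need not be
henselian, and the forms may be degenerate. The same theorem decides
representations with congruence conditions and representations modulo an ideal,
which [B2] does not cover even over $\mathbb Z_2$. The criterion is one
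inequality for each ideal $\fa$. It involves a Witt index and a radical of
$M\perp -N$ modulo $\fa$.

We then make the inequalities explicit for discrete valuations. Theorem 2.4
expresses them, for any residue field, in terms of Jordan splittings, norm
groups and Witt classes. Theorem 2.5 evaluates them in closed form when the ring
is complete and the residue field is perfect of characteristic $2$. It gives
four conditions on ranks, norm groups, discriminants and representations of
spaces. These cover the range of Beli's theorem as well as all local fields of
characteristic $2$. The proofs use no result of [B2]. We give no formula of this
kind for non-discrete valuations, and we do not treat primitive representations.

Several of the tools are classical. Replacing a representation by its graph is
the usual device of Witt's theory over fields. Lemma 1.3 is modelled on
Eichler's uniqueness theorem for maximal lattices [E] and on Kneser's neighbours
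[K]. We also use Eichler transformations and the cancellation of hyperbolic
planes over local rings (see [Ba]). Norm groups are due to O'Meara [OM, \S93].
The modules $\A(W,G)$ below are discriminant forms, as in [N], taken modulo a
form parameter in the sense of Bak [Bk]. The residue forms of \S5 go back to
Springer [Sp].

\medskip

We fix a field $F$ and a valuation ring $\oo\ne F$ of $F$, with maximal ideal
$\p$ and residue field $k$. By an \emph{ideal} we mean any $\oo$-submodule
$\fa\neq F$ of $F$. It may be zero, and it need not be finitely generated. If
$c\notin\fa$, then $\fa\sbq c\p$.

A \emph{lattice} is a free $\oo$-module $L$ of finite rank with a quadratic form
$Q:FL\to F$. We put
$$B(x,y)=Q(x+y)-Q(x)-Q(y).$$
Thus $B$ is twice the bilinear form of [OM] and [B2]. The words orthogonal,
nondegenerate and unimodular refer to this $B$, and so do determinants and the
dual $L^\#$. Finitely generated torsion-free $\oo$-modules are free. Hence
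finitely generated submodules of $L$, and intersections of $L$ with subspaces,
are lattices. We write $N\to M$ if there is a linear map $N\to M$ that preserves
$Q$. Such a map is injective if $N$ is nondegenerate.

A submodule $X\sbq L$ is called \emph{$\fa$-null} if $Q(X)\sbq\fa$. This implies
$B(X,X)\sbq\fa$. The image of $X$ in $L/\p L$ is denoted by $\overline X$. The
sets of squares of $\oo$ and $F$ are denoted by $\oo^2$ and $F^2$.

\section{Preliminary results}

Here we introduce the invariants that occur in the statements of \S2 and show
that they are well defined. Throughout, $L$ is a lattice and $\fa$ is an ideal.

\subsection{Frames}

\begin{definition}
An \emph{$\fa$-pair} is a pair $x,y\in L$ with $Q(x),Q(y)\in\fa$ and
$B(x,y)\notin\fa$. An \emph{$\fa$-frame} of length $h\ge0$ is a family of $h$
mutually orthogonal $\fa$-pairs $x_i,y_i$. Its \emph{span} is
$P=\sum(\oo x_i+\oo y_i)$. The frame is \emph{complete} if no $\fa$-pair is
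orthogonal to $P$. In that case
$$Z=\{z\in L\mid B(z,P)=0,\ Q(z)\in\fa\}$$
is an $\fa$-null submodule, called the \emph{kernel} of the frame.
\end{definition}

\begin{remark}
We say that a frame has \emph{scale} $c$ if $c\notin\fa$ and $B(x_i,y_i)=c$ for
all $i$. By multiplying the $y_i$ by elements of $\oo$ we can give a common
scale to any finite number of frames. This changes neither $FP$ nor $Z$.

If the scale is $c$, then $P$ is $c\oo$-null and $c^{-1}B$ is unimodular on $P$.
In particular $\rank P=2h$, so every frame extends to a complete one. Let
$v\in L$ and $t\in\oo$ satisfy $B(v,P)\sbq tc\oo$. Then the orthogonal
projection $p$ of $v$ on $FP$ lies in $tP$. If moreover $t^2c\in\fa$, then
\begin{equation}\label{proj}
p\in\p L\quad\text{and}\quad Q(v-p)\equiv Q(v)\pmod{\fa}.
\end{equation}
In particular, (\ref{proj}) holds whenever $B(v,P)\sbq\fa$.
\end{remark}

\begin{lemma}
Let $P,Z$ be the span and the kernel of a complete $\fa$-frame of scale $c$. If
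$z\in Z$ and $v\in L$ satisfy $Q(v)\in c\oo$ and $B(v,P+\oo z)\sbq c\oo$, then
$B(z,v)^2\in c\fa$.
\end{lemma}

\begin{proof}
After subtracting from $v$ an element of $P$, we may assume that $B(v,P)=0$.
Write $B(z,v)=tc$ and $Q(v)=sc$, and put $v'=tv-sz$. Then $Q(v')=s^2Q(z)$, so
$v'\in Z$. Hence $\fa$ contains $B(z,v')=t^2c-2sQ(z)$, and so $t^2c\in\fa$.
\end{proof}

Let $X,Y$ be finitely generated $c\oo$-null submodules of $L$, and suppose that
$X+Y$ is not $c\oo$-null. Choose $x\in X$ and $y\in Y$ such that $\gamma=B(x,y)$
generates $B(X,Y)$. Then $c\in\gamma\p$ and $Q(x-y)\equiv-\gamma\pmod{c\oo}$.
So the reflection
$$\tau z=z-\frac{B(z,x-y)}{Q(x-y)}\,(x-y)$$
maps $X$ into $X+Y\sbq L$. We call the replacement of $X$ by $\tau X$ a
\emph{move towards $Y$}. Note that $\tau$ need not preserve $L$.

\begin{lemma}
After finitely many moves towards $Y$, the module $X+Y$ is $c\oo$-null.
\end{lemma}

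\begin{proof}
For $z\in X$ and $w\in Y$ we have
$$B(\tau z,w)\equiv B(z,w)-\gamma^{-1}B(z,y)B(x,w)\pmod{c\oo}.$$
Put $X^\circ=\{z\in X\mid B(z,Y)\sbq c\oo\}$. The congruence shows that
$(\tau X)^\circ\spq\tau(X^\circ+\oo x)$. Also $x\notin X^\circ+\p X$, because
$B(x,y)\notin\gamma\p$. So each move lowers $\dim_kX/(X^\circ+\p X)$.
\end{proof}

\subsection{The invariants $h_\fa(L)$ and $Z_\fa(L)$}

\begin{lemma}
An $\fa$-frame is complete iff it has the largest possible length.
\end{lemma}

\begin{proof}
We first recall why a hyperbolic plane can be cancelled from a quadratic module
over a local ring $R$. Let $x,y$ and $x',y'$ be hyperbolic pairs. The orthogonal
complement of $Rx+Ry$ is isometric to $x^\perp/Rx$, so it suffices to find an
isometry taking $x$ to $x'$. If $B(x,x')$ is a unit, the reflection in $x-x'$
does this. Otherwise choose $w\in\{y,y',y+y'\}$ such that $B(w,x)$ and $B(w,x')$
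are units. Subtracting a multiple of $x$ makes $w$ isotropic and keeps these two
values units. Now reflect $x$ to $w$ and $w$ to $x'$.

Let $P$ be the span of a complete frame of length $h$, and let $P'$ be the span
of a frame of length $h'$, both of scale $c$. A move takes a frame to a frame.
So by Lemma 1.3 we may assume that $U=P+P'$ is $c\oo$-null. Then
$U=P\perp C=P'\perp C'$. Give $U$ the form $c^{-1}Q$ and tensor with the local
ring $R=\oo/c^{-1}\fa$. Then $P$ and $P'$ become sums of $h$ and $h'$ hyperbolic
planes. If $h'>h$, cancellation gives a hyperbolic pair in $C\otimes R$. It
lifts to an $\fa$-pair in $C$, contrary to completeness. The converse is clear.
\end{proof}

\begin{lemma}
Let $Z$ be the kernel of a complete $\fa$-frame of scale $c$, and let $Y\sbq L$
be finitely generated and $c\oo$-null. Then there are a complete $\fa$-frame of
scale $c$, with span $P'$, and a finitely generated submodule $Z_0$ of its
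kernel, such that $\overline{Z_0}=\overline Z$ and $P'+Z_0+Y$ is $c\oo$-null.
\end{lemma}

\begin{proof}
Let $P$ be the span of the given frame. Choose a finitely generated $Z_0\sbq Z$
with $\overline{Z_0}=\overline Z$, and move $X=P+Z_0$ towards $Y$. By Lemma 1.4
a move $\tau$ takes the frame to a complete frame, and the new kernel contains
$\tau Z_0$. By Lemma 1.3 it remains to check that
$\overline{\tau Z_0}=\overline{Z_0}$.

Let $z\in Z_0$. Lemma 1.2 applies to $v=c\gamma^{-1}y$ and gives
$B(z,v)\in c\p$, that is, $B(z,y)\in\gamma\p$. Also
$B(z,x)\in c\oo\sbq\gamma\p$. Hence $\tau z\equiv z\pmod{\p L}$.
\end{proof}

\begin{proposition}
The kernels of all complete $\fa$-frames have the same image in $L/\p L$.
\end{proposition}

\begin{proof}
Take two complete frames of scale $c$, with spans $P_1,P_2$ and kernels
$Z_1,Z_2$. Apply Lemma 1.5 to the first frame and to $Y=P_2$, and let
$z\in Z_0$. By Lemma 1.2 for the frame with span $P'$, we have $B(z,P_2)=tc\oo$
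with $t^2c\in\fa$. Let $p$ be the projection of $z$ on $FP_2$. By (\ref{proj}),
$z-p\in Z_2$ and $p\in\p L$. Thus
$\overline{Z_1}=\overline{Z_0}\sbq\overline{Z_2}$. The reverse inclusion follows
by symmetry.
\end{proof}

\begin{definition}
We denote by $h_\fa(L)$ the length of any complete $\fa$-frame, and by
$Z_\fa(L)\sbq L/\p L$ the image of its kernel.
\end{definition}

Both invariants are found in the same way as the Witt index over a field. One
splits off $\fa$-pairs, in any manner, until none is left.

\subsection{Norm groups and the invariants $\delta(W,G)$}

In this subsection $\oo$ is a discrete valuation ring with prime element $\pi$,
and $\ell$ denotes length. For a nondegenerate lattice $K$ we put
$\vol K=\ord\det K$. If $K'\sbq K$ have the same rank, then
$2\ell(K/K')=\vol K'-\vol K$.

\begin{definition}
A \emph{norm group of level $s$} is an additive subgroup $G$ of $F$ with
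$2G\sbq\p^s\sbq G$ and $\oo^2G\sbq G$, such that $G/\p^s$ has finite length as
an $\oo$-module under the action $t\cdot\gamma=t^2\gamma$. We denote this length
by $g(G)$. The level is regarded as part of the data.
\end{definition}

For a lattice $L$ put
$$L^{[s]}=\{x\in L\mid B(x,L)\sbq\p^s\},\qquad \fg_s(L)=Q(L^{[s]})+\p^s.$$
Then $\fg_s(L)$ is a norm group of level $s$, and $Q$ induces a linear
surjection $L^{[s]}\to\fg_s(L)/\p^s$. We have
$\fg_s(L)\spq\fg_{s+1}(L)\spq\pi^2\fg_s(L)$.

Let $W$ be a nondegenerate quadratic space and $G$ a norm group of level $s$. A
\emph{$G$-lattice} on $W$ is a lattice $K$ with $FK=W$, $B(K,K)\sbq\p^s$ and
$Q(K)\sbq G$. Every $G$-lattice is contained in a maximal one. Since
$2G\sbq\p^s$, a $G$-lattice $K$ is maximal iff
\begin{equation}\label{max}
x\in\pi^sK^\#\text{ and }Q(x)\in G\quad\text{imply}\quad x\in K.
\end{equation}

\begin{lemma}
Let $K$ be a maximal $G$-lattice on $W$. Up to isomorphism, the module
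$\A(W,G)=\pi^sK^\#/K$, with the map $Q:\A(W,G)\to F/G$, does not depend on $K$.
It is unchanged if we add to $W$ a space that carries a $G$-lattice $K_0$ with
$\pi^sK_0^\#=K_0$. In particular, it depends only on $G$ and the Witt class of
$W$.
\end{lemma}

\begin{proof}
By scaling we may take $s=0$. If $J$ is another maximal $G$-lattice, then
$K\cap J^\#=K\cap J=K^\#\cap J$ by (\ref{max}). So the map
$(K^\#\cap J^\#)/(K\cap J)\to K^\#/K$, which preserves $Q$, is injective. It is
surjective because the dual of $K+(K^\#\cap J^\#)$ is
$K^\#\cap(K+J)=K+(K^\#\cap J)=K$. The same holds with $K$ and $J$ interchanged.
The second statement follows from (\ref{max}) applied to $K\perp K_0$.
\end{proof}

\begin{definition}
Put $\delta(W,G)=\ell(\A(W,G))$. If $G'$ is a norm group of level $s+1$ with
$G\spq G'\spq\pi^2G$, let $\delta(W,G,G')$ be the length of the quotient of
$\A(W,G)$ by the submodule $\{\xi\mid Q(\xi)\in\pi^{-2}G'/G\}$.
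\end{definition}

For $s=0$ and $K$ maximal, this means that
\begin{equation}\label{delta}
\delta(W,G)=\vol K,\qquad\delta(W,G,G')=\ell(\pi K^\#/Y_K),
\end{equation}
where $Y_K=\{x\in\pi K^\#\mid Q(x)\in G'\}$. By (\ref{max}) we have $Y_K\sbq K$.
Hence $B(Y_K,Y_K)\sbq\p\sbq G'$, so $Y_K$ is indeed a module.

\section{Main theorem}

In this section we state the representation theorem and its two explicit forms.
They are proved in \S\S3--5. From now on $M$ and $N$ are lattices, $n=\rank N$,
and $f:M\oplus N\to N/\p N$ is the projection followed by reduction. We use the
same letter for the map induced by $f$ modulo $\p$.

\begin{theorem}
Let $\oo$ be any valuation ring.

{\rm(i)} Let $L=M\oplus N$, with the form $(y,x)\mapsto Q(y)-Q(x)$. Then
$N\to M$ iff
\begin{equation}\label{main}
h_\fa(L)+\dim_kf(Z_\fa(L))\ge n
\end{equation}
for every ideal $\fa$.

{\rm(ii)} More generally, let $\varphi:N\to FM$ be linear and let $\fb$ be an
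ideal. Give $L=M\oplus N$ the form $(y,x)\mapsto Q(y+\varphi x)-Q(x)$. There is
a linear map $\sigma:N\to FM$ such that
$$\sigma x\equiv\varphi x\pmod M\quad\text{and}\quad
Q(\sigma x)\equiv Q(x)\pmod\fb\qquad\text{for all }x\in N$$
iff {\rm(\ref{main})} holds for every ideal $\fa\spq\fb$.
\end{theorem}

\subsection*{Henselian rings}

Over a henselian ring only $n$ ideals have to be tested. With $L$ as in (i), let
$\fh_j$ be the ideal of all $c\in F$ such that $L$ represents the form
$c(X_1Y_1+\cdots+X_jY_j)$.

\begin{corollary}
If $\oo$ is henselian, then $N\to M$ iff $\dim_kf(Z_{\fh_j}(L))>n-j$ for
$1\le j\le n$.
\end{corollary}

\begin{proof}
By Hensel's lemma the span of an $\fa$-pair has a basis of isotropic vectors. So
there is a complete $\fa$-frame consisting of isotropic vectors. It follows that
$h_\fa<j$ iff $\fh_j\sbq\fa$. For $\fa'\sbq\fa$ this frame extends to a complete
$\fa'$-frame, whence $Z_{\fa'}\sbq Z_\fa$. Thus (\ref{main}) at $\fh_j$ implies
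the $j$-th condition. Conversely, the $j$-th condition implies (\ref{main}) at
every $\fa$ with $h_\fa=j-1$.
\end{proof}

\begin{remark}
The general case is not decided by $F$ and the henselization of $\oo$. Take
$\oo=\mathbb Z_{(7)}+t\mathbb Q[[t]]$, $M=\la1,2t^2\ra$ and $N=\la2,t^2\ra$.
Then $FM\cong FN$. Also $M\cong N$ over the henselization, in which $2$ is a
square. But $M$ does not represent $2$, as one sees by setting $t=0$.
\end{remark}

\subsection*{The main theorem in terms of Jordan splittings}

Let $\oo$ be a discrete valuation ring and let $r\in\mathbb Z$. Choose a
splitting $M=M_{(r)}\perp M''$ with $M_{(r)}$ nondegenerate,
$\pi^rM_{(r)}^\#\sbq M_{(r)}$ and $B(M'',M'')\sbq\p^{r+1}$. Thus $M_{(r)}$ is
the sum of the components $M_i$ of a Jordan splitting with $B(M_i,M_i)\spq\p^r$.
Choose $N=N_{(r)}\perp N''$ in the same way.

\begin{definition}
With $r$ omitted from the notation, we put
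$$\kappa=\rank M_{(r)}-\rank N_{(r)},\qquad W=FM_{(r)}\perp-FN_{(r)},$$
where the minus sign changes $Q$ into $-Q$, and
\begin{align*}
G_1&=\fg_r(M)+\fg_r(N),&G_2&=\fg_{r+1}(M)+\fg_r(N),\\
G_3&=\fg_{r+1}(M)+\fg_{r+1}(N),&G_4&=\fg_{r+1}(M)+\pi^2\fg_r(N).
\end{align*}
Here $G_1,G_2$ have level $r$ and $G_3,G_4$ have level $r+1$. They satisfy
$G_1\spq G_2\spq G_3\spq G_4\spq\pi^2G_1$. Finally, we put $g_j=g(G_j)$,
$q=g_1-g_2+g_3-g_4$ and
$$C=2q+\delta(W,G_1)+\delta(W,G_3)-2\delta(W,G_2,G_4).$$
\end{definition}

\begin{theorem}
Let $\oo$ be any discrete valuation ring and let $L$ be as in Theorem 2.1(i).
For $\fa=\p^{r+1}$ we have
\begin{equation}\label{formula}
2\bigl(h_\fa(L)+\dim_kf(Z_\fa(L))-n\bigr)=\kappa-C.
\end{equation}
Suppose either that $\oo$ is complete, or that $M$ is nondegenerate and
$FN\to FM$. Then $N\to M$ iff $\kappa\ge C$ for every $r\in\mathbb Z$.
\end{theorem}

For $r\ll0$ we have $\kappa=C=0$. For nondegenerate lattices and $r\gg0$, the
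inequality depends only on the parity of $r$. If $\oo$ is complete and $2$ is a
unit, then $C$ is the dimension of the anisotropic part of $W$. The inequality
then says that $FN_{(r)}\to FM_{(r)}$, which is O'Meara's condition.

\subsection*{Perfect residue fields}

Now let $\oo$ be a complete discrete valuation ring with $k$ perfect of
characteristic $2$. Put $e=\ord2$, so that $e=\infty$ if $F$ has characteristic
$2$. For a norm group $G$ of level $s$, the number $g(G)$ now counts the
integers $<s$ that are orders of elements of $G$. We call $G$ \emph{thin} if
$\p^{s-1}\not\sbq G$. A \emph{generator} of $G$ is an element of least order.

\begin{definition}
If $F$ has characteristic $0$, let $u$ be the signed discriminant of $W$.

If $\dim W$ is even, let $E$ be the quadratic algebra $F[X]/(X^2-u)$ in
characteristic $0$, and the Artin--Schreier algebra of the Arf invariant of $W$
in characteristic $2$. Let $D$ be the order of the discriminant ideal of $E/F$.
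Choose generators $a_1,a_3$ of $G_1,G_3$. Let $\e$ be the number of indices
$j\in\{1,3\}$ such that $G_j$ is thin and $W$ is not Witt equivalent to a binary
space that represents $a_j$.
\end{definition}

In terms of the order $d(u)$ of the relative quadratic defect, used in [B2], we
have $D=2e+1-d(u)$ if $d(u)<2e$, and $D=0$ otherwise.

\begin{theorem}
Let $\oo$ be a complete discrete valuation ring with perfect residue field of
characteristic $2$. Then $N\to M$ iff the following hold for every
$r\in\mathbb Z$.

{\rm(i)} $\kappa\ge0$.

{\rm(ii)} If $\kappa=0$, then $q=\e=0$ and $D\le g_1+g_3$.

{\rm(iii)} If $\kappa=1$, then $G_1\sbq G_2+uF^2$ and $G_3\sbq G_4+uF^2$. If in
addition $G_1\sbq uF^2+\p^{r+1}$ or $G_3\sbq uF^2+\p^{r+2}$, then
$FN_{(r)}\to FM_{(r)}$.

{\rm(iv)} If $\kappa=2$ and $q+\e=2$, then either $D>g_1+g_3$, or $D=g_1+g_3$
and $q=2$.
\end{theorem}

If $F$ has characteristic $2$, then $\kappa$ is even and (iii) does not occur.

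\section{Proof of Theorem 2.1}

Part (i) is the case $\varphi=0$, $\fb=0$ of part (ii). If $\sigma$ is as in
(ii), then the graph of $\sigma-\varphi$ is a $\fb$-null submodule $\Gamma$ of
$L$ with $f(\Gamma)=N/\p N$. Conversely, such a $\Gamma$ projects onto $N$ by
Nakayama's lemma. Since $N$ is free, $\Gamma$ contains the graph of a linear map
$N\to M$, and adding $\varphi$ to this map gives $\sigma$. So it suffices to
prove the following statement.

\begin{proposition}
Let $L$ be a lattice, $f:L\to k^n$ a linear surjection and $\fb$ an ideal. There
is a $\fb$-null submodule $\Gamma\sbq L$ with $f(\Gamma)=k^n$ iff
{\rm(\ref{main})} holds for every ideal $\fa\spq\fb$.
\end{proposition}

\subsection{Proof of necessity}

We may take $\Gamma$ finitely generated. It is $\fa$-null for every
$\fa\spq\fb$. We show, by induction on $\rank L$, that for any finitely
generated $\fa$-null $\Gamma\sbq L$ there is a complete $\fa$-frame, with kernel
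$Z$, such that
$$\Gamma\sbq\oo x_1+\cdots+\oo x_h+Z+\p L.$$
Applying $f$ then gives (\ref{main}).

Suppose first that $B(\Gamma,y)\sbq\fa$ for all $y\in L$ with $Q(y)\in\fa$. Take
any complete frame. Then $B(\Gamma,P)\sbq\fa$, so $\Gamma\sbq Z+\p L$ by
(\ref{proj}).

Otherwise there is an $\fa$-pair $x,y$ such that $x\in\Gamma$ and $B(x,y)$
generates $B(\Gamma,y)$. Then $\Gamma=\oo x\oplus\Gamma_1$ with
$B(\Gamma_1,y)=0$, and also $B(\Gamma_1,x)\sbq\fa$. Let $\Gamma_2$ be the
projection of $\Gamma_1$ on $(Fx+Fy)^\perp$. By (\ref{proj}), $\Gamma_2$ is an
$\fa$-null submodule of $L_1=L\cap(Fx+Fy)^\perp$, and
$\Gamma_1\sbq\Gamma_2+\p L$. Apply the induction hypothesis to
$\Gamma_2\sbq L_1$, and adjoin $x,y$ to the resulting frame. \qed

\subsection{Proof of sufficiency}

Suppose that (\ref{main}) holds for all ideals containing $\fb$, but that there
is no $\Gamma$. Put
$$\fa=\{c\in F\mid\text{no $c\oo$-null submodule of $L$ maps onto }k^n\}.$$
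This set contains $\fb$ and is stable under multiplication by $\oo$. It is not
$F$, because $L$ itself is $c\oo$-null for some $c$. So $\fa$ is an ideal. A
finitely generated $\fa$-null module is $c\oo$-null for some $c\in\fa$. Hence no
$\fa$-null submodule maps onto $k^n$. We obtain a contradiction by constructing
one.

Take a complete $\fa$-frame, of scale $c$ say. Since $c\notin\fa$, there is a
finitely generated $c\oo$-null $Y$ with $f(Y)=k^n$. Let $U=P'+Z_0+Y$ be as in
Lemma 1.5. Put $R=\oo/c^{-1}\fa$, and give $U_R=U\otimes R$ the form induced by
$c^{-1}Q$. The map $f$ induces a surjection $U_R\to k^n$. The frame gives
$h_\fa(L)$ mutually orthogonal hyperbolic pairs in $U_R$. The image $T$ of $Z_0$
is totally isotropic and orthogonal to them. By (\ref{main}),
$\dim f(T)\ge n-h_\fa(L)$.

We show that, as long as $f(T)\ne k^n$, we can increase $\dim f(T)$ at the cost
of one pair, keeping $T$ totally isotropic and orthogonal to the remaining
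pairs. If some vector of some pair is mapped outside $f(T)$, add it to $T$ and
discard that pair.

Otherwise let $x,y$ be one of the pairs. Subtract from $y$ an element of $T$
with the same image under $f$. This preserves all the properties above, and now
$f(y)=0$. The pairs span an orthogonal summand of $U_R$. So there is a vector
$w$, orthogonal to all of them, with $f(w)\notin f(T)$. Put
$$T'=R\,(x+w-Q(w)y)+\{z-B(z,w)y\mid z\in T\}.$$
This is the image of $Rx+T$ under an Eichler transformation. It is totally
isotropic and orthogonal to the other pairs, and $f(T')=f(T)+kf(w)$.

After at most $h_\fa(L)$ steps we have $f(T)=k^n$. The inverse image of $T$ in
$U$ is then $\fa$-null and maps onto $k^n$. \qed

\section{The case of a discrete valuation}

In this section we prove Theorem 2.4. For (\ref{formula}) we may scale the forms
and assume that $r=0$. We write $h=h_\p(L)$.

\begin{lemma}
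Let $U$ be a maximal $\oo$-null submodule of $L$, and put
$$U_0=\{v\in U\mid Q(v)\in\p,\ B(v,U)\sbq\p\}.$$
Then $Z_\p(L)=\overline{U_0}$, and $U$ contains a complete $\p$-frame $x_i,y_i$
of $L$ of scale $1$. The module $U_1=U_0+\sum\oo x_i$ is $\p$-null. It contains
every $v\in U$ with $Q(v)\in\p$ and $B(v,U_1)\sbq\p$.
\end{lemma}

\begin{proof}
Apply Lemma 1.5 with $c=1$ and $Y=U$. By maximality $P'+Z_0\sbq U$, and $P'$
splits $U$. Let $Z$ be the kernel of the new frame. Lemma 1.2 gives
$Z\cap U\sbq U_0$, so $U_0=\pi P'\perp(Z\cap U)$. Since $Z_0\sbq Z\cap U$, we
get $\overline{U_0}=Z_\p(L)$.

Clearly $U_1$ is $\p$-null. For the last statement write
$v=\sum(s_ix_i+t_iy_i)+z$ with $B(z,P')=0$. From $B(v,x_i)\in\p$ we get
$t_i\in\p$. Hence $Q(z)\in\p$, so $z\in Z\cap U$.
\end{proof}

\subsection{Reduction to lattices on $W$}

Put $M'=M_{(0)}$ and $N'=N_{(0)}$, and write $L=L'\perp L''$ with
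$L'=M'\oplus N'$ and $L''=M''\oplus N''$. Then $FL'=W$,
$L^{[0]}=L'^\#\perp L''$ and $L^{[1]}=\pi L'^\#\perp L''$. From the definitions,
$G_1=\fg_0(L)$, $G_3=\fg_1(L)$ and
\begin{equation}\label{groups}
\begin{gathered}
G_2=G_3+\oo+Q(N'^\#),\qquad G_3=G_4+Q(N''),\\
G_4=\pi^2Q(L'^\#)+Q(M'')+\pi^2Q(N'')+\p.
\end{gathered}
\end{equation}

Let $K$ be a maximal $G_1$-lattice on $W$ containing $L'^\#$. Then
$K\sbq K^\#\sbq L'$. The form $Q$ induces a linear map $K\perp L''\to G_1/\oo$,
which is already surjective on $L^{[0]}$. If $U$ is its kernel, then
$K\perp L''=U+L^{[0]}$.

The module $U$ is a maximal $\oo$-null submodule of $L$. Indeed, let
$\rho:L\to L'$ be the projection, and suppose that $U+\oo v$ is $\oo$-null. Then
$B(v,U+L^{[0]})\sbq\oo$, so $\rho v\in K^\#$. Also $Q(\rho v)\in G_1$. By
(\ref{max}) we get $\rho v\in K$, so $v\in U$.

Take $U_0,U_1$ as in Lemma 4.1, and put
\begin{gather*}
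K_0=\{x\in K\mid Q(x)\in G_3+\oo\},\qquad K_2=\{x\in K\mid Q(x)\in G_2\},\\
T=\{x\in K\mid Q(x)\in G_3,\ B(x,K_0)\sbq\p\},\qquad K_3=\rho U_1+\pi K.
\end{gather*}
These are lattices between $\pi K$ and $K$. By (\ref{groups}), $K_2=K_0+N'^\#$.

If $x\in K_0$, we can add to $x$ an element of $L^{[1]}$ so as to obtain a
vector $v\in U$. Then $\rho v\equiv x\pmod{\pi K}$. If $Q(x)\in G_3$, we can
also arrange that $Q(v)\in\p$. Since $\rho$ preserves $B$ modulo $\p$, it
follows that
$$K_0=\rho U+\pi K,\qquad U_0=\{v\in T\perp L''\mid Q(v)\in\p\},\qquad
T=\rho U_0+\pi K.$$
By pairing with the $\rho y_i$ we see that the $\rho x_i$ are independent modulo
$T$. Hence
\begin{equation}\label{h}
h=\ell(K_3/T).
\end{equation}

Clearly $K_3$ is a $G_3$-lattice. To see that it is maximal, let
$x\in\pi K_3^\#$ with $Q(x)\in G_3$. Since $\pi K\sbq K_3$, we have $x\in K^\#$,
and so $x\in K$. Choose $v\in U$ as above, with $Q(v)\in\p$. Then
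$B(v,U_1)\sbq\p$. By Lemma 4.1, $v\in U_1$, and so $x\in K_3$. Therefore
\begin{equation}\label{vol3}
\vol K_3=\dim W+\delta(W,G_3).
\end{equation}

\subsection{Proof of formula (\ref{formula})}

We compute the dimension of $f(U_0)\sbq N'/\p N'\oplus N''/\p N''$. For
$v\in U_0$, the first component of $f(v)$ vanishes iff $B(\rho v,N'^\#)\sbq\p$.
This means that $\rho v$ lies in
$$T'=\{x\in T\mid B(x,K_2)\sbq\p\}.$$
Since $\pi K\sbq T'$, the first components form a space of dimension
$\ell(T/T')$.

A vector $z\in N''$ is the $N''$-component of some $v\in U_0$ with
$\rho v\in T'$ iff $Q(z)\in Q(T')+Q(M'')+\p$. Now $Q$ induces linear maps from
$T'$, $M''$ and $N''$ to $G_3/\p$, and $\pi L'^\#\sbq T'$. So by (\ref{groups})
the classes of these $z$ form the kernel of the linear surjection
$$N''/\p N''\longrightarrow G_3/(G_4+Q(T')).$$
The target has length $g_3-g_4-\ell(T'/Y)$, where
$Y=\{x\in T'\mid Q(x)\in G_4\}$. Adding the two contributions to (\ref{h}), we
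get
\begin{equation}\label{sum}
h+\dim f(U_0)=\ell(K_3/Y)+\rank N''-(g_3-g_4).
\end{equation}

It remains to find $\vol Y$. Since $\pi K_2^\#\sbq K^\#$, (\ref{max}) gives
$Y=\{x\in\pi K_2^\#\mid Q(x)\in G_4\}$. Let $J$ be a maximal $G_2$-lattice
containing $K_2$. By (\ref{max}) again, $K^\#\cap J=K_2$, and so
$K+J^\#=K_2^\#$. As $\pi K\sbq Y$, we get $Y+\pi J^\#=\pi K_2^\#$. So by
(\ref{delta}),
$$\ell(\pi K_2^\#/Y)=\ell\bigl(\pi J^\#/(Y\cap\pi J^\#)\bigr)
=\delta(W,G_2,G_4).$$
The map $K\to G_1/G_2$ is onto, because $L'^\#\sbq K$ and $Q(L'')\sbq G_2$.
Hence $\vol K_2=\delta(W,G_1)+2(g_1-g_2)$, and
$$\vol Y=2\dim W-\delta(W,G_1)-2(g_1-g_2)+2\delta(W,G_2,G_4).$$
Insert this and (\ref{vol3}) in (\ref{sum}), using
$2\ell(K_3/Y)=\vol Y-\vol K_3$. We find
$$2(h+\dim f(U_0)-n)=\dim W-2\rank N'-C=\kappa-C.$$

\subsection{The zero ideal}

By (\ref{formula}), the inequalities $\kappa\ge C$ are the conditions
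(\ref{main}) for the nonzero ideals. So they are necessary. Assume that they
hold.

Suppose that $\oo$ is complete. By Theorem 2.1(ii) the equations defining a
representation are solvable modulo every power of $\p$. Greenberg's theorem [G]
states that a finite system of polynomial equations over a complete discrete
valuation ring with this property has a solution. Hence $N\to M$.

Suppose instead that $M$ is nondegenerate and $FN\to FM$. We check (\ref{main})
for $\fa=0$. Let $N_0$ be the direct summand
$\{x\in N\mid B(x,N)=0,\ Q(x)=0\}$ of $N$, and let $n_0$ be its rank. It lies in
the kernel of every complete $0$-frame, so the second term of (\ref{main}) is at
least $n_0$. The graph of $FN\to FM$ is a totally isotropic subspace of
dimension $n$. Its intersection with the radical of $B$ lies in $FN_0$. So $FL$
contains $n-n_0$ orthogonal hyperbolic planes, and the first term is at least
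$n-n_0$. This proves Theorem 2.4. \qed

\section{The case of a perfect residue field}

In this section $\oo$ is a complete discrete valuation ring and $k$ is perfect
of characteristic $2$. We compute the invariants of Definition 4 and deduce
Theorem 2.5.

\subsection{Norm groups and anisotropic spaces}

Let $G$ be a norm group of level $s$ with generator $a$. Let $o_1=\ord a$, and
let $o_2$ be the least order of the other parity that occurs in $G$. Then
$o_1<o_2\le s+1$. Every unit is a square modulo $\p$. So successive
approximation gives, as in [OM, \S93A],
\begin{equation}\label{G}
G=a\oo^2+\p^{o_2},\qquad o_1+o_2=2s+1-2g(G).
\end{equation}
Also $g(G)\le e$, and $G$ is thin iff $o_2=s+1$.

By (\ref{G}), the sum $o_1+o_2$ increases strictly when we pass to a smaller
norm group, of any level. Apply this to the chain
$G_1\spq G_2\spq G_3\spq G_4\spq\pi^2G_1$. We see that the four integers
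\begin{equation}\label{four}
g_1-g_2,\qquad g_2-g_3+1,\qquad g_3-g_4,\qquad g_4-g_1+1
\end{equation}
are nonnegative, and that each vanishes iff the corresponding inclusion is an
equality. Their sum is $2$. In particular $|g_1-g_3|\le1$. If $G_3$ is thin then
$G_2\ne G_3$, and if $G_1$ is thin then $G_4\ne\pi^2G_1$. Hence $q+\e\le2$.

Now let $W$ be nondegenerate and anisotropic. By Hensel's lemma,
$2\ord B(x,y)\ge\ord Q(x)Q(y)$ for all $x,y\in W$. So
$W_i=\{x\mid Q(x)\in\p^i\}$ is a lattice, and $\pi^{-i}Q$ induces an anisotropic
form on $W_i/W_{i+1}$. The dimensions of these residue forms for $i=0,1$ add up
to $\dim W$. Over $k$, a nonzero anisotropic form represents all elements and
has dimension at most $2$. In dimension $2$ it is nondegenerate.

A residue form of dimension $2$ lifts to an orthogonal summand of $W$, which we
call an \emph{even plane} if $i=0$ and an \emph{odd plane} if $i=1$. By Hensel's
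lemma its nonzero values are exactly the elements of order $\equiv i\pmod2$. So
its complement takes no such value. This leaves three possibilities.

(a) $W$ is a sum of at most one even plane and at most one odd plane. Here
$D=0$.

(b) $\dim W=2$ and both residue forms have dimension $1$. Here $W$ is similar to
the norm form of the ramified extension $E$, and $\vol W_0=D\ge2$.

(c) $W$ is $\la u_0\ra$, or the sum of $\la u_0\ra$ and a plane of parity
opposite to that of $\ord u_0$. Here $F$ has characteristic $0$.

\medskip

In the next two subsections $G$ has level $0$ and generator $a$, and $G'$ has
level $1$ and satisfies $G\spq G'\spq\pi^2G$. We write $g=g(G)$, $g'=g(G')$,
$\delta=\delta(W,G)$ and $\delta'=\delta(W,G,G')$.

\begin{remark}
An even plane carries a unimodular $G$-lattice. On an odd plane the lattice
$J=\{x\mid Q(x)\in\p\}$ has $J^\#=\pi^{-1}J$, and all values on
$J^\#\setminus J$ have order $-1$. If $G$ is thin, then $J$ is a maximal
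$G$-lattice, with $\delta=2$ and $\delta'=0$. Otherwise $J$ is not maximal, so
the odd plane carries a unimodular $G$-lattice.
\end{remark}

\subsection{Spaces of even dimension}

\begin{lemma}
Let $W$ be nondegenerate of even dimension.

{\rm(i)} If $D>2g$, then $\delta=D-2g$ and $\delta'=D-g-g'-1$.

{\rm(ii)} If $D\le2g$, then $\delta'=0$. We have $\delta=2$ if $G$ is thin and
$W$ is not Witt equivalent to a binary space representing $a$. Otherwise
$\delta=0$.

{\rm(iii)} If $D$ is odd, then $D=2e+1$.
\end{lemma}

\begin{proof}
By Lemma 1.7 we may assume that $W$ is anisotropic. Case (a) is covered by
Remark 5.1, so assume (b).

Call a basis $x,y$ \emph{good} if $\ord Q(x)Q(y)$ is odd. Every lattice on $W$
has a good basis. Indeed, choose $x$ in the lattice with $\ord Q(x)$ minimal,
and complete it to a basis with $\ord Q(y)$ maximal. If the two orders had the
same parity, then $\ord Q(y-tx)$ would be larger for some $t\in\oo$, because the
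residue forms have dimension $1$.

Up to powers of $\pi$, a good basis is a basis of $W_0$. Hence
\begin{equation}\label{det}
\ord\bigl(4Q(x)Q(y)-B(x,y)^2\bigr)=\ord Q(x)Q(y)+D-1.
\end{equation}
The two terms on the left cannot have the same order. This gives (iii) and
$D-1\le2e$. It also gives
$$2\ord B(v,w)\ge\ord Q(v)Q(w)+D-1,$$
first for $v,w\in\{x,y\}$ and then, by bilinearity, for all $v,w\in W$.

It follows that for each $\gamma\ne0$ there is a vector $v$ with
$Q(v)\in\gamma(1+\p^{D-1})$. Indeed, the residue forms let us match the leading
term of any element of $F$. If $0<\ord(\gamma-Q(v))-\ord\gamma<D-1$, match the
leading term of $\gamma-Q(v)$ by some $Q(w)$. By the last inequality, $v+w$ is a
better approximation than $v$.

Put $i=\max\{o_1,1-D-o_2\}$. Then $i\equiv o_1\pmod2$, since $i>o_1$ implies
$D<2g\le2e$, so that $D$ is even. Put $a'=\pi^{i-o_1}a\in G$. Choose $x,y$ with
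$Q(x)\in a'(1+\p^{D-1})$ and $\ord Q(y)=o_2$, and let $K=\oo x+\oo y$. By
(\ref{G}) and (\ref{det}),
$$\vol K=\max\{D-2g,0\},\qquad\ord(Q(x)-a')\ge\vol K-o_2,$$
and no $G$-lattice has smaller volume than $K$. Also $2\ord B(x,y)\ge\vol K$. So
$K$ is a maximal $G$-lattice whenever $Q(x)\in G$. This is the case unless
$o_2=1$ and $D\le2g$. Apart from this exception, we have proved the formulas for
$\delta$, and also $\delta'=0$ in (ii).

Suppose that $o_2=1$ and $D\le2g$. If $W$ represents $a$, we can take $Q(x)=a'$,
so $\delta=0$. Conversely, suppose that there is a unimodular $G$-lattice. It
has a good basis $v,w$ with $Q(w)\in\p$, so that $B(v,w)$ is a unit, and with
$Q(v)\in as^2+\p$ for some $s\in\oo$. By Hensel's lemma $Q(v+tw)=as^2$ for some
$t$. Since $W$ is anisotropic, $s\ne0$, and so $W$ represents $a$.

If $W$ does not represent $a$, consider $J=\p x+\oo y$. We have $\vol J=2$,
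$B(J,J)\sbq\p$ and $Q(J)\sbq\pi^2G+\p$. So $J$ is a $G$-lattice, and it is
maximal because there is no unimodular one. Since $\pi J^\#=J$ and
$Q(J)\sbq G'$, we get $\delta=2$ and $\delta'=0$.

It remains to find $\delta'$ when $D>2g$. Now $Q(x)$ is a generator of $G$, and
$B(K,\p x+\oo y)\sbq\p$. If $v=sx+ty\in K$ and $Q(v)\in G'$, then
$2s^2Q(x)\equiv2Q(v)\equiv0\pmod\p$. So $2sQ(x)\in\p$ and $B(v,K)\sbq\p$. Thus
$Y_K=\{v\in K\mid Q(v)\in G'\}$.

Each nonzero $\gamma\in G'$ is congruent modulo $\p$ to a value of the same
order on $K$. This is clear if $\gamma\in\p$. Otherwise write
$\gamma=s^2Q(x)+\eta$ with $\eta\in\p^{o_2}$, and match the terms of $\eta$ one
at a time by vectors of $\p x+\oo y$. All cross terms lie in $\p$.

So the least even order and the least odd order of $G'$ both occur in $Q(Y_K)$.
By (\ref{G}) and (\ref{det}), $\vol Y_K=D+2-2g'$. Since
$\vol(\pi K^\#)=4-D+2g$, (\ref{delta}) gives $\delta'=D-g-g'-1$.
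\end{proof}

\subsection{Spaces of odd dimension}

\begin{lemma}
Let $W$ be nondegenerate of odd dimension. Multiply its signed discriminant $u$
by a square so that $u\in G\setminus\pi^2G$. Put $\e(G)=1$ if the anisotropic
part of $W$ is ternary and $G\sbq uF^2+\p$, and $\e(G)=0$ otherwise. Then
$$\delta=\ord2u+2\e(G),\qquad
\delta'=\begin{cases}\ord2u-1&\text{if }u\in G',\\
\ord2u&\text{if }u\notin G'.\end{cases}$$
\end{lemma}

\begin{proof}
We may assume that $W$ is as in (c). Up to squares, $u/u_0\in1+4\oo$. Norm
groups are stable under $1+4\oo$, and $4G\sbq\p$. So we may take $u=u_0=Q(x)$
for a vector $x$.

If $W=Fx$, then $\oo x$ is a maximal $G$-lattice, and the formulas follow from
(\ref{delta}). Let $W=Fx\perp V$, with $V$ an even or odd plane. The inclusion
$G\sbq uF^2+\p$ forces $\ord u$ to be even and $G$ to be thin. So by Remark 5.1
and Lemma 1.7 we may assume that $V$ is odd and $G=a\oo^2+\p$. Let $J$ be the
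lattice on $V$ from Remark 5.1, and put $K=\oo x\perp J$. Writing
$u\in as^2+\p$, we see that $\e(G)=1$ iff $s$ is a unit, that is, iff
$u\notin\pi^2G+\p$.

Suppose that $u\notin\pi^2G+\p$. If $tx+y\in K$ has its value in $\pi^2G$, then
$t\in\p$. Hence $Q(y)\in\pi^2G$. This group has no element of order $1$, so
$y\in\pi J$. Thus $K$ is maximal. The summand $J$ contributes $2$ to $\delta$
and nothing to $\delta'$.

Suppose that $u=\pi^2\gamma+\eta$ with $\gamma\in G$ and $\eta\in\p$. Then
$\ord\eta=1$ and $2u\in\p^2$. Choose a basis $y,y'$ of $J$ with $Q(y)=-\eta$ and
$B(y,y')=\pi$, and put $v=\pi^{-1}(x+y)$. Then $Q(v)=\gamma$ and $B(v,y')=1$, so
$H=\oo v+\oo y'$ is a unimodular $G$-lattice. Since $B(x,H)\sbq\p$, we have
$K+\oo v=H\perp\oo x'$ with $x'\in x+\pi H$. So $u'=Q(x')$ is congruent to $u$
modulo $\pi^2G$. Comparing volumes gives $\ord u'=\ord u$. The unary case,
applied to $\la u'\ra$, now gives the result.
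\end{proof}

\subsection{Proof of Theorem 2.5}

We compute $C$, again with $r=0$. The lemmas above apply to $G_3$ after scaling
by $\pi^{-1}$. Write $\delta_j=\delta(W,G_j)$ and $\delta'=\delta(W,G_2,G_4)$.
Note that $\kappa\equiv\dim W\pmod2$. We use the properties of the integers
(\ref{four}) freely. There are three cases.

\medskip

1. \emph{$\dim W$ is even and $D>g_1+g_3$.} Then $D\ge2g_1$ and $D\ge2g_3$. If
$D=2g_1$, then $g_3=g_1-1$. So $\pi^2G_1=G_3\spq\p$, and $G_1$ is not thin. If
$D=2g_3$, then $g_1=g_3-1$. So $G_3=G_1\spq\oo$, and $G_3$ is not thin. Thus
Lemma 5.2 gives $\delta_j=D-2g_j$ for $j=1,3$.

Also $\delta'=D-g_2-g_4-1$. This is Lemma 5.2(i) if $D>2g_2$. Otherwise
$D=2g_1=2g_2$ and $g_4=g_1-1$, and both sides vanish. Substituting, we find
$C=2$.

\medskip

2. \emph{$\dim W$ is even and $D\le g_1+g_3$.} Then $D\le2e$, so $D$ is even.
Hence $D\le2g_1$ and $D\le2g_3$, and $\delta_1+\delta_3=2\e$. If $D\le2g_2$,
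then $\delta'=0$. If $D>2g_2$, then $g_1>g_2=g_3-1$ and $D=2g_3$, so
$\delta'=g_3-g_4$.

Thus $\delta'\ne0$ iff $g_1-g_2=g_3-g_4=1$ and $D=2g_1=2g_3$. This is equivalent
to $q=2$ and $D=g_1+g_3$. In that case $\delta'=1$, $\e=0$ and $C=2$. In all
other cases $C=2(q+\e)\le4$.

\medskip

3. \emph{$\dim W$ is odd.} Normalize $u$ so that $u\in G_1\setminus\pi^2G_1$.
Let $i_j$ be the least integer such that $u_j=\pi^{2i_j}u$ lies in $G_j$. Then
$0=i_1\le i_2\le i_3\le i_4\le1$. Lemma 5.3 gives
\begin{gather*}
\delta_1=\ord2u+2\e_1,\qquad\delta_3=\ord2u+2i_3-1+2\e_3,\\
\delta'=\ord2u+i_2+i_4-1.
\end{gather*}
Here $\e_1,\e_3\in\{0,1\}$, and both vanish unless the anisotropic part of $W$
is ternary. If it is ternary, then $\e_1=1$ iff $G_1\sbq uF^2+\p$, and $\e_3=1$
iff $G_3\sbq uF^2+\p^2$. Hence $C=1+2(\lambda+\mu+\e_1+\e_3)$, where
\begin{align*}
\lambda&=g_1-g_2-i_2=\ell\bigl(G_1/(G_2+u_1\oo^2)\bigr),\\
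\mu&=g_3-g_4-(i_4-i_3)=\ell\bigl(G_3/(G_4+u_3\oo^2)\bigr).
\end{align*}
We have $\lambda=0$ iff $G_1\sbq G_2+uF^2$, and $\mu=0$ iff $G_3\sbq G_4+uF^2$.
If $\kappa=1$, the anisotropic part of $W$ is unary iff $FN_{(0)}\to FM_{(0)}$.
So for $\kappa=1$, condition (iii) says exactly that $C=1$.

Finally, $C\le3$. Indeed, $\e_1=1$ forces $\ord u$ to be even and $\e_3=1$
forces it to be odd, so $\e_1+\e_3\le1$. If $\e_1+\e_3=1$, then
$G_1\sbq uF^2+\oo$ and $G_3\sbq uF^2+\p$, so $\lambda=\mu=0$. And
$\lambda+\mu\ge2$ would require $q=2$, $i_2=0$ and $i_3=i_4$. This is
impossible, since $q=2$ gives $G_2=G_3$ and $G_4=\pi^2G_1$, whence $i_3=i_2$ and
$i_4=1$.

\medskip

In all cases $0\le C\le4$ and $C\equiv\kappa\pmod2$. So the inequality
$\kappa\ge C$ fails for $\kappa<0$ and holds for $\kappa\ge3$. For
$\kappa=0,1,2$ it is equivalent to (ii), (iii), (iv), respectively. Theorem 2.5
now follows from Theorem 2.4. \qed

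\section*{References}

\hspace*{\parindent}[Ba] R. Baeza, Quadratic Forms over Semilocal Rings, Lecture
Notes in Math. 655, Springer (1978).

[Bk] A. Bak, $K$-Theory of Forms, Ann. of Math. Studies 98, Princeton University
Press (1981).

[B1] C. N. Beli, Representations of integral quadratic forms over dyadic local
fields, Electron. Res. Announc. Amer. Math. Soc. 12 (2006), 100--112.

[B2] C. N. Beli, Representations of quadratic lattices over dyadic local fields,
arXiv:1905.04552.

[E] M. Eichler, Quadratische Formen und orthogonale Gruppen, Springer (1952).

[G] M. J. Greenberg, Rational points in Henselian discrete valuation rings,
Publ. Math. IH\'ES 31 (1966), 59--64.

[H] Z. He, Arithmetic Springer theorem and $n$-universality under field
extensions, arXiv:2312.09560.

[HL] Y. Hu, A. Lourdeaux, Representations and $n$-universality of hermitian
lattices over local and number fields, arXiv:2610.38831.

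[HLX] Y. Hu, J. Liu, F. Xu, Integral Springer theorem for quadratic lattices
under base change of odd degree, arXiv:2410.10311.

[K] M. Kneser, Klassenzahlen definiter quadratischer Formen, Arch. Math. 8
(1957), 241--250.

[N] V. V. Nikulin, Integral symmetric bilinear forms and some of their
applications, Math. USSR Izv. 14 (1980), 103--167.

[OM] O. T. O'Meara, Introduction to Quadratic Forms, Springer (1963).

[OM1] O. T. O'Meara, The integral representations of quadratic forms over local
fields, Amer. J. Math. 80 (1958), 843--878.

[R1] C. Riehm, On the integral representations of quadratic forms over local
fields, Amer. J. Math. 86 (1964), 25--62.

[R2] C. Riehm, Integral representations of quadratic forms in characteristic 2,
Amer. J. Math. 87 (1965), 32--64.

[S] C.-H. Sah, Quadratic forms over fields of characteristic 2, Amer. J. Math.
82 (1960), 812--830.

[Sp] T. A. Springer, Quadratic forms over fields with a discrete valuation I,
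Indag. Math. 17 (1955), 352--362.

[Z] S. Zemel, On lattices over valuation rings of arbitrary rank,
arXiv:1308.3108.

\end{document}
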